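\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inte}{\mathrm{int}}

\begin{document}

\title{Local Dependencies in Discrete Tomography:\\
Consistency Conditions for Every Convex Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The line sums of a function on a bounded part of a lattice satisfy linear relations. Some hold on the whole lattice, while others, the local dependencies, are caused by the shape of the domain. Stolk and Batenburg showed that there are no local dependencies on a rounded convex set in the plane. We determine the local dependencies for every compact convex set $P$, in every dimension and over every commutative ring. If $\Delta$ is the zonotope spanned by the directions, they have an explicit basis with one element for each connected component, beyond the first, of each set $(m+\Delta)\setminus P$, $m\in\Z^n$. This gives a complete discrete version of the Helgason--Ludwig conditions with prescribed convex support. We also show that, with $t$ directions, the cokernel of the line sum map is free as soon as the domain is convex along $t-2$ of them, and that $t-2$ is optimal.
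\end{abstract}

\section{Introduction}

Discrete tomography studies what can be learned about a function on a lattice from its sums along the lines in a few directions. One of its first questions is which vectors of line sums occur. In the continuous setting the answer has two parts \cite{Helgason,Ludwig}. The projections of a compactly supported function are characterized by moment conditions. Moreover, the function is supported in a given compact convex set as soon as its projections vanish on the lines that miss this set. On a lattice the second part fails: the domain may force relations of its own between the line sums. These are called \emph{local dependencies}, as opposed to the \emph{global dependencies}, which hold on the whole lattice.

The algebraic study of these relations starts with Hajdu and Tijdeman \cite{HT01}, who counted the dependencies on a rectangle. Van Dalen \cite{vD} investigated the division into global and local ones in that case. The work closest to ours is that of Stolk and Batenburg \cite{SB}, which concerns directions $d_1,\dots,d_t$ in $\Z^2$. They proved that the cokernel of the line sum map is free on $\Z^2$ and on every finite convex set $A$, so that the dependencies decide consistency. Let $\Delta=[0,d_1]+\dots+[0,d_t]$. If $A$ is \emph{rounded}, meaning that it is covered by lattice translates of $\Delta$ inside its convex hull, they showed that the dependencies on $A$ are exactly the global ones \cite[Thm.~9.2]{SB}. If the hull merely contains such a translate, they described the local dependencies as the dual of another cokernel \cite[Thm.~9.3]{SB}. This leaves open when local dependencies occur and what they are.

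Hajdu and Tijdeman later gave a consistency criterion for planar problems \cite{HT17}, and Keevash and Lim \cite{KL} have obtained quantitative results on integer solutions in the plane. Stolk's thesis \cite{Stolk} carries the framework of \cite{SB} over to $\Z^n$. We have not been able to compare with its full text, and we claim no novelty for two by-products of our arguments: freeness of the cokernel for convex sets in $\Z^n$, and the description of consistency on all of $\Z^n$.

In this paper we determine the local dependencies without any hypothesis on the size or shape of the convex domain. Let $P\subset\R^n$ be compact and convex, and record the sums over all lines that meet $P$. Our main result, Theorem \ref{main}, gives an explicit list of dependencies that generates all others, and shows that the local dependencies form a free module of rank
\[
\sum_{m\in\Z^n}\max\bigl(0,\ b_0((m+\Delta)\setminus P)-1\bigr),
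\]
where $b_0$ counts connected components. In particular, \emph{all dependencies are global if and only if $P$ disconnects no lattice translate of $\Delta$}. In the plane we also find exactly which global dependencies become trivial on $P$. In \cite{SB} the lines that meet $P$ but contain none of its lattice points are discarded. With that convention we obtain generators and relations for the local dependencies, and we show that a basis need not exist. Finally, we weaken convexity in the freeness theorem of \cite{SB} to convexity along $t-2$ of the directions, and prove that this number cannot be lowered.

Two ideas come from elsewhere. Differences of polytopes compute the cohomology of toric line bundles, by a theorem of Altmann, Buczy\'nski, Kastner and Winz \cite{ABKW}; see also Altmann and Ploog \cite{AP}. This suggested the form of our answer, although we use no toric geometry. The comparison of different expansions of $\prod(1-X^{d_i})^{-1}$ is a standard device in the theory of vector partition functions \cite{DPV}.

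The plan of the paper is as follows. Section \ref{defs} fixes notation and gives an example. Section \ref{division} introduces the functionals from which all dependencies are built, and Section \ref{mainsec} proves the main theorem. The plane is treated in Section \ref{plane}, the convention of \cite{SB} in Section \ref{empty}, and non-convex domains in Section \ref{nonconvex}. Two geometric lemmas are proved in the Appendix.

\section{Definitions and problems}\label{defs}

Fix $n,t\ge2$ and pairwise linearly independent vectors $d_1,\dots,d_t\in\Z^n$, not necessarily primitive. Let $k$ be a non-zero commutative ring. A \emph{table} is a finitely supported function $f:\Z^n\to k$, identified with $\sum f(x)X^x\in k[\Z^n]$. This ring acts on arbitrary functions on $\Z^n$ by $(X^y\phi)(x)=\phi(x-y)$. A \emph{line} in direction $d_i$ is a set $x+\Z d_i$.

For $A\subset\Z^n$, let $T(A)$ be the module of tables supported in $A$, and let $L_i(A)$ be the free $k$-module on the lines in direction $d_i$ that meet $A$. Put $L(A)=\bigoplus_iL_i(A)$ and $L=L(\Z^n)$. For $p=(p_1,\dots,p_t)\in L$ we write $p_i(x)$ for the value of $p_i$ on $x+\Z d_i$. The \emph{line sum map} $\sigma:T(\Z^n)\to L$ is given by $(\sigma f)_i(x)=\sum_{s\in\Z}f(x+sd_i)$.

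A \emph{body} is a non-empty compact convex subset of $\R^n$; it need not have interior points. We use the letters $K,P,Q$ for bodies and $A,B$ for subsets of $\Z^n$. The line $x+\Z d_i$ \emph{crosses} $P$ if $x+\R d_i$ meets $P$. We let $L(P)\subset L$ be the span of the finitely many lines that cross $P$, and put $T(P)=T(P\cap\Z^n)$. A line that crosses $P$ but has no point in $P$ is called \emph{empty}.

\subsection{Dependencies}

For a body $P$, put
\[
C(P)=L(P)/\sigma T(P),\qquad \Dep(P)=\Hom_k(C(P),k).
\]
The elements of $\Dep(P)$ are the \emph{dependencies} on $P$. The restrictions to $L(P)$ of dependencies on $\Z^n$ are the \emph{global} ones; they form a submodule $\Glob(P)$. The same notation is used for subsets $A$ of $\Z^n$. When the ring matters we write $C(P,k)$, and so on. Note that $C(P,k)=C(P,\Z)\otimes k$.

\begin{problem}[Consistency]\label{p1}
Give explicit conditions on $p\in L(P)$ that are equivalent to $p\in\sigma T(P)$.
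\end{problem}

\begin{problem}[Local dependencies]\label{p2}
Determine $\Dep(P)/\Glob(P)$.
\end{problem}

\subsection{Example}\label{octa}

Take the three coordinate directions in $\Z^3$ and the octahedron
\[
P=\{x\in[0,1]^3 \mid 1\le x_1+x_2+x_3\le2\}.
\]
The line sums of any table on $P$ satisfy
\begin{equation}\label{octarel}
p_1(0,0,0)-p_2(1,0,0)+p_3(1,1,0)=0.
\end{equation}
The table with a single $1$ at the origin has its line sums in $L(P)$, but violates \eqref{octarel}. So this dependency is not global. We will see that it arises because $P$ cuts the unit cube into two pieces.

\section{Dividing by the switching component}\label{division}

Put
\[
D=\prod_{j}(1-X^{d_j}),\qquad D_i=\prod_{j\ne i}(1-X^{d_j}),\qquad \Delta=\sum_j[0,d_j].
\]
All line sums of $D$ vanish, and $D$ and the $D_i$ are supported in $\Delta$. We write $h_P(w)=\max_{x\in P}w\cdot x$ for the support function of $P$, and abbreviate $h_{m+\Delta}$ to $h_m$.

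The face of $\Delta$ on which $w\in\R^n$ is maximal is
\[
\sum_{w\cdot d_j>0}d_j+\sum_{w\cdot d_j=0}[0,d_j],
\]
and this face determines the signs $\epsilon_j$ of the numbers $w\cdot d_j$ \cite[Lecture 7]{Ziegler}. We call $w$ \emph{generic} if no $w\cdot d_j$ is zero. The face is then a vertex $v(w)$. We call $u$ a \emph{wall vector} if exactly one product $u\cdot d_i$ is zero. The face is then an edge $e(u)=[v,v+d_i]$, which we orient from $v$ to $v+d_i$. All vertices and edges arise in this way.

\begin{definition}
Let $m\in\Z^n$. For a vertex $v$ and an edge $e=[v,v+d_i]$ of $\Delta$, respectively, put
\begin{align*}
q_{m,v}(f)&=(-1)^a\sum_{(s_j)}f\Bigl(m+v+\sum_js_j\epsilon_jd_j\Bigr),\\
\lambda_{m,e}(p)&=(-1)^a\sum_{(s_j)_{j\ne i}}p_i\Bigl(m+v+\sum_{j\ne i}s_j\epsilon_jd_j\Bigr).
\end{align*}
In each formula the $s_j$ run over the non-negative integers, the $\epsilon_j$ are the signs of the face in question, and $a$ is the number of positive signs. For an edge path $\gamma$, let $\lambda_{m,\gamma}$ be the sum of the $\pm\lambda_{m,e}$ over its edges, with a minus sign for an edge traversed backwards.
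\end{definition}

These sums are finite, because a vector $w$ or $u$ that defines the face is positive on every $\epsilon_jd_j$ that occurs, and $u$ is constant on lines in direction $d_i$. We write $q_v(f)$, $\lambda_e(p)$ and $\lambda_\gamma(p)$ for the resulting functions of $m$. One can think of $q_v(f)$ as the quotient $f/D$, computed by long division starting at the vertex $v$.

\begin{lemma}\label{basic}
Let $f$ be a table and $p\in L$.
\begin{enumerate}
\item[(a)] The value $q_{m,v(w)}(f)$ involves only points $x$ with $w\cdot x\ge h_m(w)$. The value $\lambda_{m,e(u)}(p)$ involves only lines on which $u\cdot x\ge h_m(u)$.
\item[(b)] We have $Dq_v(f)=q_v(Df)=f$. If $e$ has direction $d_i$, then $D_i\lambda_e(p)=p_i$ and $D\lambda_e(p)=0$.
\item[(c)] If $\gamma$ is an edge path from $v$ to $v'$, then $\lambda_{m,\gamma}(\sigma f)=q_{m,v}(f)-q_{m,v'}(f)$.
\end{enumerate}
\end{lemma}

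\begin{proof}
Part (a) is immediate from the formulas. For (b), note that the summation over $s_j$, together with its share of the sign and of the shift $v$, is multiplication by
\[
\sum_{s\ge0}X^{sd_j}\quad\text{if }\epsilon_j=-1,\qquad
-\sum_{s\ge1}X^{-sd_j}\quad\text{if }\epsilon_j=1.
\]
Both series are inverse to $1-X^{d_j}$, and they commute with translations. This gives the first identities, and the last follows from $(1-X^{d_i})p_i=0$.

It suffices to prove (c) for one edge $[v,v+d_i]$. The signs at its end points differ only in $\epsilon_i$, which is $-1$ at $v$ and $1$ at $v+d_i$. The difference of the two series above is $\sum_{s\in\Z}X^{sd_i}$, and multiplication by this series takes $f$ to $(\sigma f)_i$.
\end{proof}

\begin{lemma}\label{triangular}
Let $w$ be generic and $c\in\R\cup\{-\infty\}$. Let $\psi:\Z^n\to k$ be a function such that $w$ is bounded above on its support. If $(D\psi)(x)=0$ whenever $w\cdot x>c$, then $\psi(m)=0$ whenever $h_m(w)>c$.
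\end{lemma}

\begin{proof}
Put $v=v(w)$ and $\eta=\min_j|w\cdot d_j|$. The coefficient of $D$ at $v$ is $\pm1$, and every other point $y$ of its support has $w\cdot y\le w\cdot v-\eta$. If the conclusion fails, we can choose $m$ in the support of $\psi$ with $h_m(w)>c$ and with $w\cdot m$ less than $\eta$ below the supremum of $w$ on that support. Then $(D\psi)(m+v)=\pm\psi(m)\ne0$, although $w\cdot(m+v)=h_m(w)>c$.
\end{proof}

A polygonal path in $\R^n$ is \emph{admissible} if its corners and end points are generic and all its non-generic points are wall vectors. As $w$ runs through such a path, $v(w)$ runs through an edge path of $\Delta$, which we call its \emph{trace}. Any two generic points of a connected open set can be joined by an admissible path in that set (Lemma \ref{paths}).

For a body $K$ we define the open cone
\[
W_m(K)=\{w\in\R^n\mid h_m(w)>h_K(w)\}.
\]
We also allow $K=\emptyset$, with $h_K=-\infty$, $W_m(K)=\R^n$ and $L(K)=0$. By Lemma \ref{basic}(a),
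\begin{equation}\label{vanish}
\begin{aligned}
q_{m,v(w)}(f)&=0&&\text{if $f\in T(K)$ and $w\in W_m(K)$,}\\
\lambda_{m,e(u)}(p)&=0&&\text{if $p\in L(K)$ and $u\in W_m(K)$.}
\end{aligned}
\end{equation}
Since $x\in(x-y)+\Delta$ for $y\in\Delta$, we also have, for $x\in\Z^n$,
\begin{equation}\label{shift}
w\cdot x>h_K(w)\quad\Longrightarrow\quad w\in W_{x-y}(K)\ \text{ for all }y\in\Delta\cap\Z^n.
\end{equation}

The next lemma constructs a table from candidates for its quotients.

\begin{lemma}[Gluing]\label{glue}
Let $P$ be a body, let $K\subset P$ be a body or the empty set, and let $p\in L$. Suppose that an element $\phi_w(m)\in k$ is given for each $m\in\Z^n$ and each generic $w\in W_m(K)$, such that
\begin{enumerate}
\item[(i)] $\phi_w(m)-\phi_{w'}(m)=\lambda_{m,\gamma}(p)$ whenever $\gamma$ is the trace of an admissible path from $w$ to $w'$ in $W_m(K)$;
\item[(ii)] $\phi_w(m)=0$ if $w\in W_m(P)$.
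\end{enumerate}
Then there is a table $f\in T(P)$ with $p-\sigma f\in L(K)$.
\end{lemma}

\begin{proof}
Put $\phi_w(m)=0$ for $w\notin W_m(K)$. For a lattice point $x\notin K$, the set $S_x=\{w\mid w\cdot x>h_K(w)\}$ is non-empty, open and convex. Join two generic vectors $w,w'\in S_x$ by an admissible path in $S_x$, with trace $\gamma$. By \eqref{shift}, (i) and Lemma \ref{basic}(b),
\[
(D\phi_w)(x)-(D\phi_{w'})(x)=(D\lambda_\gamma(p))(x)=0.
\]
We may therefore define $f(x)=(D\phi_w)(x)$, for any generic $w\in S_x$. On $K$ we put $f=0$. If $x\notin P$, we can choose $w$ with $w\cdot x>h_P(w)$, and then $f(x)=0$ by (ii) and \eqref{shift}. Hence $f\in T(P)$.

Fix a generic $w$ and put $\psi=\phi_w-q_{v(w)}(f)$. By (ii) and \eqref{vanish}, $\psi(m)=0$ when $h_m(w)>h_P(w)$, so $w$ is bounded above on the support of $\psi$. Moreover, $D\psi=D\phi_w-f$ vanishes where $w\cdot x>h_K(w)$. Lemma \ref{triangular} gives
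\[
\phi_w(m)=q_{m,v(w)}(f)\qquad\text{for all generic }w\in W_m(K).
\]
Let $u\in W_m(K)$ be a wall vector. Applying (i) and Lemma \ref{basic}(c) to a short path that crosses the wall at $u$, we find $\lambda_{m,e(u)}(p-\sigma f)=0$.

Finally, let $x+\Z d_i$ be a line that does not cross $K$. By separation there is a vector $u\perp d_i$ with $u\cdot x>h_K(u)$. After a small perturbation within $d_i^\perp$, it is a wall vector. Then \eqref{shift} and Lemma \ref{basic}(b) give
\[
(p-\sigma f)_i(x)=\bigl(D_i\lambda_{e(u)}(p-\sigma f)\bigr)(x)=0.\qedhere
\]
\end{proof}

\section{Local and global dependencies}\label{mainsec}

Lemma \ref{basic}(c) produces two kinds of dependencies. The first comes from closed paths. For $m\in\Z^n$ and a two-dimensional face $F$ of $\Delta$, the functional $\lambda_{m,\partial F}$ is a dependency on $\Z^n$. We call it a \emph{face dependency}.

The second comes from paths whose ends lie outside a body $P$. For $w\in W_m(P)$, the \emph{cap}
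\[
\{z\in m+\Delta\mid w\cdot z>h_P(w)\}
\]
is non-empty and convex, so it lies in a single component $U$ of $(m+\Delta)\setminus P$. We say that $w$ \emph{belongs to} $U$. By Lemma \ref{components}, this sets up a bijection between the components of $W_m(P)$ and those of $(m+\Delta)\setminus P$.

For each $m$ with $(m+\Delta)\setminus P\neq\emptyset$, choose one component $U_m$ of this set. Let $J(P)$ be the set of pairs $(m,U)$ in which $U$ is a component other than $U_m$. This set is finite, again by Lemma \ref{components}.

\begin{definition}
Let $\alpha=(m,U)\in J(P)$. Choose generic vectors $w$ and $w'$ belonging to $U$ and $U_m$, and an edge path $\gamma$ from $v(w)$ to $v(w')$. We put $r_\alpha=\lambda_{m,\gamma}$. We let $g_\alpha$ be the table that equals $X^mD$ on $U$ and is zero elsewhere.
\end{definition}

By Lemma \ref{basic}(c) and \eqref{vanish}, the restriction of $r_\alpha$ to $L(P)$ is a dependency on $P$. We can now solve Problems \ref{p1} and \ref{p2}.

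\begin{theorem}\label{main}
Let $P\subset\R^n$ be any body.
\begin{enumerate}
\item A vector $p\in L(P)$ comes from a table on $P$ if and only if it satisfies all face dependencies and $r_\alpha(p)=0$ for all $\alpha\in J(P)$.
\item The vectors $\sigma g_\alpha$ lie in $L(P)$ and satisfy $r_\beta(\sigma g_\alpha)=\delta_{\alpha\beta}$. Their classes form a basis of the kernel of $C(P)\to C(\Z^n)$.
\item The module $C(P)$ is free, $\Glob(P)$ is generated by the face dependencies, and
\[
\Dep(P)=\Glob(P)\oplus\bigoplus_{\alpha\in J(P)}k\,r_\alpha ,
\]
where the $r_\alpha$ are linearly independent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have seen that the conditions are necessary. Suppose that $p$ satisfies them, and fix $m$. As $\Delta$ is contractible, the boundaries of its two-dimensional faces generate all cycles in its edge graph. So there is a function $\psi_m$ on the vertices such that $\psi_m(v)-\psi_m(v')=\lambda_{m,\gamma}(p)$ for every edge path $\gamma$ from $v$ to $v'$.

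By \eqref{vanish} and Lemma \ref{paths}, $\psi_m(v(w))$ is constant as $w$ runs over the generic points of a component of $W_m(P)$. The conditions $r_\alpha(p)=0$ say that all components give the same constant. Subtracting it from $\psi_m$, we may assume that $\psi_m(v(w))=0$ for all generic $w\in W_m(P)$. Now Lemma \ref{glue} applies with $K=\emptyset$ and $\phi_w(m)=\psi_m(v(w))$. It gives $f\in T(P)$ with $\sigma f=p$.

(2) Let $\alpha=(m,U)$. If $x+\R d_i$ misses $P$, its intersection with $m+\Delta$ is a convex subset of $(m+\Delta)\setminus P$, and so is contained in $U$ or disjoint from it. On this line $g_\alpha$ therefore equals $X^mD$ or $0$. In both cases the line sum vanishes. Thus $\sigma g_\alpha\in L(P)$.

Let $m'\in\Z^n$, and let $w\in W_{m'}(P)$ be generic. The value $q_{m',v(w)}(g_\alpha)$ involves only the half-space $w\cdot x>h_P(w)$. On this half-space $g_\alpha$ equals $X^mD$ if $w$ belongs to $U$, and it is zero otherwise. Since $q_{v(w)}(X^mD)=X^m$, we obtain
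\[
q_{m',v(w)}(g_\alpha)=
\begin{cases}1&\text{if $m'=m$ and $w$ belongs to $U$,}\\0&\text{otherwise.}\end{cases}
\]
As $U\ne U_m$, Lemma \ref{basic}(c) now gives $r_\beta(\sigma g_\alpha)=\delta_{\alpha\beta}$. In particular, the classes of the $\sigma g_\alpha$ in $C(P)$ are independent. They clearly map to zero in $C(\Z^n)$. Conversely, if $p\in L(P)$ lies in the image of $\sigma$, then $p-\sum_\alpha r_\alpha(p)\,\sigma g_\alpha$ satisfies all conditions of (1), and so is zero in $C(P)$.

(3) The face dependencies and the $r_\alpha$ have integer coefficients that do not depend on $k$. By (1) they separate the elements of $C(P,\Z)$. This finitely generated group is therefore torsion-free, hence free. Let $M$ be the subgroup they generate in $\Dep(P,\Z)$. If $M$ were a proper subgroup, then for some prime $\pi$ its image in
\[
\Dep(P,\Z)\otimes\F_\pi=\Hom(C(P,\F_\pi),\F_\pi)
\]
would be a proper subspace. It would then annihilate a non-zero element of $C(P,\F_\pi)$, contradicting (1) for $k=\F_\pi$. So $M=\Dep(P,\Z)$. For general $k$ it follows that $C(P,k)$ is free, and that $\Dep(P,k)=\Dep(P,\Z)\otimes k$ is generated by the same functionals.

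Every global dependency vanishes on all $\sigma g_\alpha$. Together with (2), this shows that the sum is direct and that the $r_\alpha$ are independent. It also shows that no $r_\alpha$ occurs when a global dependency is written in terms of our generators.
\end{proof}

Thus there is just one way for the support theorem to fail on a lattice: $P$ cuts a translate of the switching component $D$ into pieces, and each piece is invisible along the lines that miss $P$.

\begin{corollary}\label{support}
For a body $P$ the following are equivalent:
\begin{enumerate}
\item[(a)] every dependency on $P$ is global;
\item[(b)] every table with line sums in $L(P)$ has the same line sums as a table on $P$;
\item[(c)] none of the sets $(m+\Delta)\setminus P$, $m\in\Z^n$, is disconnected.
\end{enumerate}
If $P=Q+\Delta$ for a body $Q$, then these conditions hold and $P$ has no empty lines.
\end{corollary}

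\begin{proof}
By Theorem \ref{main}, each condition says that $J(P)=\emptyset$. If $P=Q+\Delta$, then $W_m(P)=\{w\mid w\cdot m>h_Q(w)\}$ is convex, so (c) holds. A real line in direction $d_i$ that meets $Q+\Delta$ does so in a segment of length at least $|d_i|$. Hence no line is empty.
\end{proof}

The convex hull of a rounded set in the sense of \cite{SB} is $Q+\Delta$, where $Q$ is the convex hull of the translation vectors in the covering. Rounded sets are thus a special case.

\begin{corollary}
A vector $p\in L$ comes from a table on $\Z^n$ if and only if it satisfies all face dependencies.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $P=Q+\Delta$, with $Q$ so large that $p\in L(P)$.
\end{proof}

\begin{example}
We return to Section \ref{octa}, where $\Delta$ is the unit cube. The set $\Delta\setminus P$ has two components. For $m\ne0$, the body $P$ meets $m+\Delta$ only within a proper face, so the complement is connected. The path through $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ gives the relation \eqref{octarel}. Together with the global dependencies, this relation therefore generates $\Dep(P)$.

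Next, take the directions $(1,1)$ and $(1,2)$ and a large rectangle with integer corners. Place $m+\Delta$ so that its vertex $m+(1,2)$ is the upper left corner of the rectangle. The complement then has two components, and the resulting dependency says that the two lines through this corner have equal sums. This is the corner relation pictured in \cite[Fig.~1]{SB}.
\end{example}

\section{The planar case}\label{plane}

In this section $n=2$. The only two-dimensional face is $\Delta$ itself, so the face dependencies $\Lambda_m=\lambda_{m,\partial\Delta}$ are translates of one another. Put
\[
I(P)=\{m\in\Z^2\mid P\subset\inte(m+\Delta)\}.
\]
This is the finite set of $m$ for which $W_m(P)=\R^2\setminus\{0\}$. By \eqref{vanish}, $\Lambda_m$ vanishes on $L(P)$ for $m\in I(P)$.

\begin{theorem}\label{planar}
For every body $P\subset\R^2$ there is an exact sequence
\[
0\to k^{J(P)}\to C(P)\to C(\Z^2)\to k^{I(P)}\to0,
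\]
in which the first map is given by the $\sigma g_\alpha$ and the last by the $\Lambda_m$.
\end{theorem}

\begin{proof}
Exactness at the first two terms is Theorem \ref{main}(2). For exactness at $C(\Z^2)$, let $p\in L$ satisfy $\Lambda_m(p)=0$ for all $m\in I(P)$. Choose a body $P'=Q+\Delta$ containing $P$ such that $p\in L(P')$.

As a chain, the trace of a closed admissible path is $\partial\Delta$ times the winding number of the path around $0$. If $m\notin I(P)$, the cone $W_m(P)$ misses a ray, so closed paths in it have winding number zero. Hence, for every $m$, we have $\lambda_{m,\gamma}(p)=0$ for the traces of all closed admissible paths in $W_m(P)$. We can therefore choose values $\phi_w(m)$ that satisfy condition (i) of Lemma \ref{glue} on $W_m(P)$, and we may add a constant on each component.

The subset $W_m(P')$ is convex or empty. By \eqref{vanish}, $\phi_w(m)$ is constant on its generic points, and we arrange that this constant is zero. Lemma \ref{glue}, applied to $P\subset P'$, gives a table $f$ with $p-\sigma f\in L(P)$. So the class of $p$ comes from $C(P)$.

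It remains to show that the last map is onto. It is enough to do this over $\Z$, and so it is enough to show that the $\Lambda_m$, $m\in I(P)$, are independent over every field $\F_\pi$. Suppose that $\sum_mc(m)\Lambda_m=0$ for a table $c$ supported in $I(P)$. Let $u\perp d_i$ be a wall vector. The edges in direction $d_i$ are $e(u)$ and $e(-u)$. For $m\in I(P)$, the first involves only lines with $u\cdot x>h_P(u)$, and the second only lines with $-u\cdot x>h_P(-u)$. These two sets of lines are disjoint, so
\[
\sum_mc(m)\lambda_{m,e(u)}=0.
\]
We evaluate this at $\sigma(X^yD_i)$. By Lemma \ref{basic}(b), the function $\lambda_{e(u)}(\sigma(X^yD_i))$ is the indicator function of $y+\Z d_i$. As $y$ and $i$ are arbitrary, $\sigma c=0$.

By Lemma \ref{basic}(c), $q_v(c)$ is then independent of $v$. Suppose that it is non-zero at some $m$. Lemma \ref{basic}(a), applied to a generic $w$ and to $-w$, gives $x,x'\in I(P)$ with
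\[
w\cdot(x-x')\ge h_\Delta(w)+h_\Delta(-w).
\]
This is impossible, since $I(P)\subset z-\inte(\Delta)$ for any $z\in P$. Thus $q_v(c)=0$, and $c=Dq_v(c)=0$.
\end{proof}

By \cite[Thm.~4.2]{SB}, $C(\Z^2)$ is free of rank $N=\sum_{i<j}|\det(d_i,d_j)|$. All four modules in the sequence are thus free, and its dual is exact as well.

\begin{corollary}\label{count}
The $\Lambda_m$ with $m\in I(P)$ form a basis of the kernel of $\Dep(\Z^2)\to\Dep(P)$, and $\Dep(P)$ has rank
\[
N-\#I(P)+\#J(P).
\]
The map $\Dep(\Z^2)\to\Dep(P)$ is an isomorphism if and only if no lattice translate of $\Delta$ is disconnected by $P$ or contains $P$ in its interior.
\end{corollary}

This replaces the sufficient conditions of \cite[Lemma 9.1 and Thm.~9.2]{SB} by necessary and sufficient ones. Roundedness is not necessary. For instance, with row and column sums, every diamond $|x_1|+|x_2|\le M$ satisfies the criterion, since it meets each unit square as a half-plane does.

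If $P=\{z\}$ is a point that no line crosses, then $L(P)=0$. The $\Lambda_m$ with $z\in\inte(m+\Delta)$ then form a basis of $\Dep(\Z^2)$ over every ring. This parallels the description of Dahmen--Micchelli spaces by the lattice points of a translated zonotope; see \cite{DPV}.

\section{Empty lines}\label{empty}

Let $P$ be a body, let $A=P\cap\Z^n$, and let $\E$ be the set of empty lines of $P$. Every finite convex lattice set arises in this way. We have $C(P)=C(A)\oplus k^{\E}$, so the module $\Dep(A)$ studied in \cite{SB} differs from $\Dep(P)$ only by the relations stating that an empty line has sum zero. For $\ell\in\E$, let $c_\ell\in k^{J(P)}$ be the vector whose entry at $\alpha$ is the sum of $g_\alpha$ over $\ell$.

\begin{theorem}\label{lattice}
The module $\Dep(A)$ is generated by the restrictions of the face dependencies and the $r_\alpha$, and
\[
\Dep(A)/\Glob(A)\;\cong\;k^{J(P)}\big/\langle c_\ell\mid\ell\in\E\rangle.
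\]
If $n=2$ and $P$ contains a real translate of $\Delta$, then
\[
\Dep(A)\cong\Dep(\Z^2)\oplus k^{\#J(P)-\#\E}.
\]
\end{theorem}

\begin{proof}
The restriction map $\Dep(P)\to\Dep(A)$ is onto and takes $\Glob(P)$ onto $\Glob(A)$. Its kernel is spanned by the functionals $p\mapsto p(\ell)$, $\ell\in\E$. By Theorem \ref{main}, evaluation at the $\sigma g_\alpha$ identifies $\Dep(P)/\Glob(P)$ with $k^{J(P)}$. It sends $p\mapsto p(\ell)$ to $c_\ell$. This proves the first statement.

Now let $n=2$ and $P'=z+\Delta\subset P$. Then $I(P')=I(P)=\emptyset$. As $P'$ has no empty lines, $L(P')\subset L(A)$, so Theorem \ref{planar} for $P'$ shows that $C(A)\to C(\Z^2)$ is onto. Over $\Z$ this is a surjection of free groups, so it splits. By Corollary \ref{count}, its kernel has rank $\#J(P)-\#\E$. Tensoring with $k$ and dualizing completes the proof.
\end{proof}

In general the relations $c_\ell$ create torsion. The next example shows that the direct sum in Theorem \ref{main} has no counterpart for all convex $A$ once the empty lines are discarded.

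\begin{example}\label{torsionex}
Let $\pi$ be a prime. Take the directions $(0,1)$, $(2,1)$, $(1,0)$ and the convex set $A=\{(0,0),(1,\pi)\}$. Six lines meet $A$, so $\Dep(A,\Q)$ has dimension $4$. Give the three lines through $(x,y)$ the weights
\[
(1,-1,0),\quad(1,0,-1),\quad((-1)^x,-(-1)^x,0)\quad\text{or}\quad(x,\,2y-x,\,-2y).
\]
This defines four global dependencies whose restrictions to $A$ are independent. So over $\Q$ every dependency on $A$ is global.

Over $\F_\pi$, write $X$ and $Y$ for the two variables and consider the table $(1-Y)^{\pi-1}(1-X^2Y)$. Its sums in the first two directions vanish, and its row sums are given by $(1-Y)^\pi=1-Y^\pi$. These line sums lie in $L(A)$. They do not come from a table on $A$, as such a table is determined by its column sums. So some dependency over $\F_\pi$ is not global.

The presentation in Theorem \ref{lattice} is compatible with change of rings. Hence $\Dep(A,\Z)/\Glob(A,\Z)$ is a finite group of order divisible by $\pi$.
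\end{example}

\section{Non-convex $A$}\label{nonconvex}

We now ask how much convexity is needed for the dependencies to decide consistency. Call $A\subset\Z^n$ \emph{$d$-convex} if it meets each line $x+\Z d$ in a set of consecutive points. Put
\[
A_0=A,\qquad A_i=A_{i-1}\cap(A_{i-1}-d_i).
\]
For $B\subset\Z^n$, join two points of $B$ if they lie on a common line in direction $d_i$ or $d_j$. Let $\mathcal C_{ij}(B)$ be the set of components of this graph.

\begin{theorem}\label{free}
Let $A\subset\Z^n$, finite or not, be $d_i$-convex for $i=1,\dots,t-2$. Then $C(A)$ is free, with a basis indexed by $\coprod_{i<j}\mathcal C_{ij}(A_{i-1})$. In particular, a vector in $L(A)$ comes from a table on $A$ if and only if it satisfies all dependencies.
\end{theorem}

\begin{proof}
We eliminate the directions one at a time, as in Lenstra's weak Chinese Remainder Theorem in \cite[Appendix]{SB}. For $t=2$, form the bipartite graph whose vertices are the lines meeting $A$ and whose edges are the points of $A$. Up to signs, the line sum map is the boundary map of this graph. So $C(A)$ is free on $\mathcal C_{12}(A)$.

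Let $t\ge3$, and let a prime on $L$, $C$ or $\sigma$ indicate that the direction $d_1$ is omitted. The map $T(A)\to L_1(A)$ is onto. Since $A$ is $d_1$-convex, its kernel is $(1-X^{d_1})T(A_1)$. Hence
\[
C(A)\cong L'(A)\big/(1-X^{d_1})\,\sigma'T(A_1).
\]
Multiplication by $1-X^{d_1}$ maps $L'(A_1)$ into $L'(A)$. It is injective because $d_1$ has infinite order modulo each other $d_j$. We obtain an exact sequence
\begin{equation}\label{elim}
0\to C'(A_1)\to C(A)\to\bigoplus_{j\ge2}L_j(A)\big/(1-X^{d_1})L_j(A_1)\to0.
\end{equation}
The $j$th summand arises from $L_j(A)$ by identifying the lines through $x$ and $x+d_1$ whenever both points lie in $A$. By $d_1$-convexity it is free on $\mathcal C_{1j}(A)$. So the sequence splits. As $A_1$ is $d_i$-convex for $2\le i\le t-2$, the basis is obtained by induction. The last assertion holds because a free module is separated by its coordinate functionals.
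\end{proof}

Convexity along one direction fewer allows arbitrary torsion.

\begin{theorem}\label{sharp}
Let $t\ge3$. For any directions $d_1,\dots,d_t$ and any finite abelian group $\Gamma$, there is a finite set $A$ that is $d_i$-convex for $i=1,\dots,t-3$ and for which the torsion subgroup of $C(A,\Z)$ is isomorphic to $\Gamma$.
\end{theorem}

\begin{proof}
Take a finite pure two-dimensional simplicial complex with first homology group $\Gamma$, such as a wedge of Moore spaces. After barycentric subdivision, its vertices can be coloured $1,2,3$ so that each triangle has one vertex of each colour. Let $b_1,b_2,b_3$ be the last three directions. Assign an integer $\xi(v)$ to every vertex, and to the triangle $\tau=(v_1,v_2,v_3)$ assign the point
\[
x_\tau=\xi(v_1)b_1+\xi(v_2)b_2+\xi(v_3)b_3.
\]
For $\tau\ne\tau'$, the difference $x_\tau-x_{\tau'}$ is linear in $\xi$. Its values span the same real space as the $b_c$ with $v_c\ne v'_c$. So if $\xi$ avoids finitely many proper subspaces, the points $x_\tau$ are distinct, and $x_\tau-x_{\tau'}$ is parallel to a direction $d_i$ only when $d_i=b_c$ and the triangles share the edge opposite their vertices of colour $c$. In that case the two points do lie on a common line.

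Let $B$ be the set of these points. Orient all simplices by the order of the colours. Up to signs, the line sum map of $B$ for $b_1,b_2,b_3$ is then the boundary map from triangles to edges. Its cokernel is the direct sum of $\Gamma$ and a free group.

Put $\Delta'=\sum_{i\le t-3}[0,d_i]$ and $A=B+(\Delta'\cap\Z^n)$. After multiplying $\xi$ by a large integer, the sets $x_\tau+\Delta'$ are disjoint, and no line in a direction $d_i$ with $i\le t-3$ meets two of them. Hence $A$ is $d_i$-convex for these $i$. If $x\in A_{t-3}$, then all points $x+\sum_{i\in S}d_i$ with $S\subset\{1,\dots,t-3\}$ lie in the same set $x_\tau+\Delta'$, which forces $x=x_\tau$. Thus $A_{t-3}=B$.

The split sequence \eqref{elim} used only convexity in the direction being eliminated. Applying it $t-3$ times, we see that $C(A,\Z)$ is the direct sum of the cokernel for $B$ and a free group.
\end{proof}

When $\Gamma\ne0$, such a set $A$ has integer line sums that satisfy every integer dependency but come from no integer table.

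\section{Conclusions}

For every compact convex domain in $\R^n$, Theorem \ref{main} gives a complete and explicit system of consistency conditions. Both kinds of dependencies are sums of the same functionals $\lambda_{m,e}$ along edges of the zonotope. Closed paths give the global dependencies, and paths between different components of $(m+\Delta)\setminus P$ give a basis of the local ones. Corollary \ref{support} characterizes the domains on which the continuous support theorem has an exact discrete counterpart. In the plane, Theorem \ref{planar} identifies both the kernel and the cokernel of the comparison with the whole lattice.

If empty lines are discarded, Theorem \ref{lattice} describes the local dependencies by generators and relations, and Example \ref{torsionex} shows that they need not form a free module. Outside the convex setting, Theorems \ref{free} and \ref{sharp} show that $t-2$ is the exact number of directions of convexity needed to guarantee a free cokernel. All these results concern tables with arbitrary values in a ring. For binary or non-negative tables the conditions are necessary, but in general not sufficient.

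\appendix
\section{Tools from convex geometry}

\begin{lemma}\label{paths}
Any two generic points of a connected open set $W\subset\R^n$ can be joined by an admissible path in $W$.
\end{lemma}

\begin{proof}
Join them by a polygonal path in $W$ with at least one intermediate corner. The subspaces $d_i^\perp\cap d_j^\perp$, $i\ne j$, have codimension two. For a generic point $a$, the points $b$ such that $[a,b]$ meets one of them therefore lie in finitely many hyperplanes. Move the intermediate corners slightly, one after another, off the hyperplanes $d_i^\perp$ and off the hyperplanes determined in this way by their neighbours already fixed.
\end{proof}

\begin{lemma}\label{components}
Let $P$ be a body. Sending $w$ to the component that contains its cap induces a bijection from the components of $W_m(P)$ to those of $(m+\Delta)\setminus P$. These are finite in number, and there is more than one for only finitely many $m$.
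\end{lemma}

\begin{proof}
The set
\[
\Omega=\{(z,w)\in(m+\Delta)\times\R^n\mid w\cdot z>h_P(w)\}
\]
is open in $(m+\Delta)\times\R^n$. Its two projections are open maps onto $(m+\Delta)\setminus P$ and $W_m(P)$. Their fibres are convex, because $h_P$ is a convex function. Under an open continuous surjection with connected fibres, the preimage of a connected set is connected. So both projections induce bijections on components, which gives the first statement.

Every component of $W_m(P)$ is open and so contains a generic $w$, whose cap contains the vertex $m+v(w)$. Hence there are finitely many components. Finally, only finitely many translates $m+\Delta$ meet $P$.
\end{proof}

\end{document}
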